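\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,amsthm,mathtools,enumitem,hyperref}
\allowdisplaybreaks
\setlist[enumerate]{label=\upshape(\roman*),leftmargin=*,noitemsep}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sits}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\lphi}{\underline{\varphi}}
\newcommand{\uphi}{\overline{\varphi}}
\newcommand{\lpsi}{\underline{\psi}}
\newcommand{\upsi}{\overline{\psi}}
\newcommand{\ML}{Martin-L\"of}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{How much imprecision can be explained away?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Cooman and De Bock showed that for every interval forecast \(I\), some binary sequence is random for \(I\) but not for any computable forecasting system whose imprecision stays uniformly below that of \(I\).
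We find the sharp quantitative form of this result.
Let \(\delta_n\) be the amount by which the \(n\)-th forecast of a system fails to cover \(I\).
For computable \(I\), there is a sequence, random for \(I\), such that \(\sum_n\delta_n^4<\infty\) for \emph{every} computable system that makes it Schnorr random.
The exponent four is optimal: if \(I\) is not a singleton and \(\alpha<4\), then every sequence that is computably random for \(I\) is also computably random for a computable system with \(\sum_n\delta_n^\alpha=\infty\).
For {\ML} randomness the answer is different: if \(I\subset(0,1)\) is not a singleton, some sequence that is random for \(I\) is {\ML} random for exactly those computable systems that have \(\sum_n\delta_n^2<\infty\).
We also deal with non-computable intervals, for which the conclusion about Schnorr randomness must be weakened.
\end{abstract}
\maketitle

\section{Introduction}
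This paper is about how much of the imprecision in a random sequence can be removed by a better, but still computable, forecaster.
We will see that the question has a sharp answer, and that this answer depends on the notion of randomness.

The setting is that of De Cooman and De Bock \cite{CB}.
A forecasting system gives, after each finite sequence of binary outcomes, an interval of probabilities for the next outcome.
An infinite sequence, or path, is random for the system if no allowable strategy for betting against these forecasts earns an unbounded capital on it.
Their main result \cite[Theorem~37]{CB}, which builds on an idea of Vovk, states that for every interval \(I=[p,q]\) there is a path that is random for the constant forecast \(I\), but not Schnorr random for any computable forecasting system \(\varphi\) with
\begin{equation}\label{eq:old}
\sup_s\,[\max\varphi(s)-\min\varphi(s)]<q-p.
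\end{equation}
Condition~\eqref{eq:old} leaves a lot of room.
It does not cover a forecaster who is precise half of the time and vacuous otherwise, or one whose forecasts lie strictly inside \(I\) but approach it.
One would like to control \emph{all} computable forecasters, by bounding the amounts \(\delta_n\) by which their successive forecasts along the path fail to cover \(I\).

Later work has gone in other directions.
Persiau, De Bock and De Cooman have studied the smallest \emph{constant} interval for which a path is random \cite{PBC1}.
They have also shown that \(\varphi\) must be assumed computable, because there are non-computable precise systems with the same random paths as \(I\) \cite{PBC2}.
The closest quantitative result known to us concerns precise forecasts.
It is Vovk's criterion \cite{V87,V09}, see also \cite{HWZ}: under a non-degeneracy condition, a path that is {\ML} random for one computable precise system is so for another if and only if the squared Hellinger distances between their forecasts along it have a finite sum.
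This suggests that the right condition for interval forecasts should be \(\sum_n\delta_n^2<\infty\).
That turns out to be correct for {\ML} randomness, but wrong for computable and Schnorr randomness, where the critical exponent is four.

After fixing notation in Section~\ref{sec:prelim}, we explain in Section~\ref{sec:auction} how to bet against all computable forecasting systems at once.
In Section~\ref{sec:four} we use this to find a path, random for a given computable \(I\), on which \(\sum_n\delta_n^4<\infty\) for every computable system that makes it Schnorr random (Theorem~\ref{thm:four}).
The interval \(I\) may even be replaced by any computable forecasting system.

In Section~\ref{sec:all} we let \(I\) be any non-singleton interval, computable or not.
We find a path on which every computable system that makes it computably random has \(\sum_n\delta_n^\alpha<\infty\) for some \(\alpha<4\) that depends on the system (Theorem~\ref{thm:all}).
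For Schnorr randomness we get a weaker conclusion, which still contains \cite[Theorem~37]{CB}, and we show that some weakening is unavoidable.

Section~\ref{sec:optimal} proves that for computable non-singleton \(I\), no single exponent \(\alpha<4\) works, whatever the path (Theorem~\ref{thm:optimal}).
So some of the imprecision can \emph{always} be explained away.
Finally, Section~\ref{sec:ml} gives an exact criterion for {\ML} randomness (Theorem~\ref{thm:ml}).
The longer proofs are preceded by an informal account of the idea behind them.

\section{Forecasting systems and randomness}\label{sec:prelim}
We follow the terminology of \cite{CB}, and let \(\N=\{1,2,\dots\}\).
A \emph{path} is an element \(\omega\) of \(\{0,1\}^\N\), and a \emph{situation} is an element \(s\) of the set \(\sits\) of finite binary strings.
We write \(|s|\) for the length of \(s\), \(\square\) for the empty situation, \(\omega_{1:n}\) for the first \(n\) outcomes of \(\omega\), and \(t\sqsubseteq s\) (or \(t\sqsubset s\)) if \(t\) is a (strict) prefix of \(s\).
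A \emph{process} is a map on \(\sits\).

A \emph{forecasting system} \(\varphi\) assigns to each situation a non-empty interval \(\varphi(s)=[\lphi(s),\uphi(s)]\subseteq[0,1]\).
It is \emph{computable} if \(\lphi\) and \(\uphi\) are, and \emph{precise} if they coincide.
We identify an interval \(I\) with the system that always forecasts \(I\), and inclusions between systems are meant situation by situation.

Let \(E_r(f)\coloneqq rf(1)+(1-r)f(0)\).
A real process \(M\) is a \emph{supermartingale} for \(\varphi\) if \(E_r(M(s\,\cdot))\leq M(s)\) for all \(s\) and all \(r\in\varphi(s)\).
A \emph{test} process is a non-negative real process with value \(1\) in \(\square\).
Non-negative \emph{multipliers} \(D(s)\colon\{0,1\}\to\mathbb{R}\) \emph{generate} the test process with \(T(sx)=T(s)D(s)(x)\).
It is a supermartingale for \(\varphi\) if \(E_r(D(s))\leq1\) for all \(s\) and \(r\in\varphi(s)\).

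Throughout, \(\A\) is a countable set of test processes that contains the positive computable ones, called a set of \emph{allowable} test processes.
A path is \emph{\(\A\)-random} for \(\varphi\) if every supermartingale for \(\varphi\) in \(\A\) is bounded on it.
We get \emph{{\ML}}, \emph{weak {\ML}} and \emph{computable} randomness by letting \(\A\) consist of the test processes that are lower semicomputable, generated by lower semicomputable multipliers, and computable, respectively.
A real sequence \((y_n)\) is \emph{computably unbounded} if \(y_n\geq\tau(n)\) for infinitely many \(n\), for some computable, non-decreasing and unbounded \(\tau\geq0\); see \cite[Proposition~12]{CB}.
A path is \emph{Schnorr random} for \(\varphi\) if no computable test supermartingale for \(\varphi\) is computably unbounded on it.
These four notions are listed from strongest to weakest, and \(\A\)-randomness always implies computable randomness.

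A precise system \(r\) determines a probability measure \(\mu_r\) on the paths.
If \(r\subseteq\psi\), then every test supermartingale \(M\) for \(\psi\) is a non-negative \(\mu_r\)-supermartingale in the usual sense.
It is therefore almost surely bounded, and \(\mu_r(\sup M\leq2)\geq\frac12\) by Ville's inequality.
In particular, \(\mu_r\)-almost all paths are \(\A\)-random for \(\psi\).

\begin{definition}[Shortfall]
For intervals \(I\) and \(J\), let
\[
\delta^-(I,J)\coloneqq(\min J-\min I)^+,\qquad
\delta^+(I,J)\coloneqq(\max I-\max J)^+,
\]
and let \(\delta(I,J)\) be the larger of these two numbers.
Given a reference system \(\psi\), a system \(\varphi\) and a path \(\omega\), the \emph{shortfalls} of \(\varphi\) are \(\delta_n\coloneqq\delta(\psi(\omega_{1:n}),\varphi(\omega_{1:n}))\), \(n\geq0\), and similarly for \(\delta_n^\pm\).
The reference system is always the one for which \(\omega\) is assumed or constructed to be random.
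\end{definition}

So \(\delta(I,J)=0\) means that \(I\subseteq J\).
To treat all endpoints together, we let \(\kappa(t)\coloneqq2\) for \(0<t<1\), and \(\kappa(0)\coloneqq\kappa(1)\coloneqq1\).
We will twice need the following normal form for bets.
The splitting in its proof is that of \cite[Propositions~31 and~32]{CB}.

\begin{lemma}\label{lem:normal}
Let \(\varphi\) be computable, with \(\lphi\) equal to a constant \(p\), and \(\uphi\geq\eta\) for a constant \(\eta>0\).
If \(\omega\) is computably random for \([p,1]\) but not for \(\varphi\), then there is a recursive \(b\colon\sits\to\Q\cap[0,\frac12]\) such that the multipliers \(1+b(s)(x-\uphi(s))\) generate a process that is unbounded on \(\omega\).
\end{lemma}

\begin{proof}
Let \(T\) be a computable test supermartingale for \(\varphi\) that is unbounded on \(\omega\).
Passing to \((1+T)/2\), we may take it positive.
Let \(D\) be its multiplier in a situation \(s\), and \(\beta\coloneqq D(1)-D(0)\).
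Since \(D(x)=E_r(D)+\beta(x-r)\) for every \(r\),
\[
D(x)\leq[1+\beta^+(x-\uphi(s))]\,[1+(-\beta)^+(p-x)],
\]
where both factors are positive.
The second factors generate a computable test supermartingale for \([p,1]\), so the first factors generate a process that is unbounded on \(\omega\).
Now \(\beta^+\leq D(1)\leq1/\eta\).
For rational \(0<t\leq\eta/2\) we have \((1+z)^t\leq1+tz\), so the computable stakes \(t\beta^+\in[0,\frac12]\) also yield an unbounded process.
Replacing them by rationals in \([0,\frac12]\) within distance \(2^{-|s|}\) changes the logarithm of that process by at most \(4\).
\end{proof}

\section{Betting against all computable forecasting systems at once}\label{sec:auction}
Suppose one forecaster lowers the upper endpoint of \(I\) by \(c'\), and another raises the lower endpoint by \(c\).
We can profit from the first by drawing the outcome with probability \(q\), and from the second by drawing it with probability \(p\), but we cannot do both.
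A bet against the first earns about \(c'^2\) if we draw with \(q\), and loses about \(c'\) if we don't.
It is therefore worth overruling this bet only when \(c^2\gtrsim c'\).
When it isn't, \(c^4\lesssim c'^2\), so the \emph{fourth} power of the neglected shortfall is paid for by the bet that we do honour.

We turn this into an auction, in which bidders that have already won a lot get little weight.
Choosing the forecast so as to keep a total weight from growing is an idea familiar from defensive forecasting \cite{SV}, and sharing out time among countably many demands goes back to Ville \cite{Ville}.

\subsection{Bids}
Fix a computable forecasting system \(\psi\) and a number \(K\in\N\).
A \emph{bid} in a situation \(s\) is a pair of rationals \((a,c)\) with \(a,a+c\in[0,1]\), such that
\[
c=0,\quad\text{or}\quad c>0\text{ and }a+c<\upsi(s),\quad\text{or}\quad c<0\text{ and }a+c>\lpsi(s).
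\]
\emph{Bidder} \(m\in\N\) is the \(m\)-th partial recursive map from \(\sits\) to \(\Q^2\).
It is \emph{present} in \(s\) if it outputs a bid in every \(t\sqsubseteq s\), which is a recursively enumerable relation.
It is \emph{total} if it is present everywhere.
A total bidder \emph{represents} \(\varphi\) if its bid \((a,c)\) in every \(s\) satisfies
\begin{equation}\label{eq:represent}
c>0\Rightarrow a>\uphi(s),\qquad c<0\Rightarrow a<\lphi(s),\qquad |c|>\delta(\psi(s),\varphi(s))-2^{-|s|}.
\end{equation}
Such bids always exist, and for computable \(\varphi\) we can search for one.
So every computable \(\varphi\) is represented by some bidder.

In each situation, bidders are considered one after another, in one of two orders.
For the \emph{order of arrival}, fix a recursive enumeration without repetitions of the pairs \((m,s)\) with \(m\) present in \(s\), which lists \((m,t)\) before \((m,s)\) whenever \(t\sqsubset s\).
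All bidders present in \(s\) are then considered, in the order of this enumeration.
In the \emph{order of index}, only the total bidders are considered, by increasing \(m\).

\subsection{The auction}
Bidder \(m\) has a \emph{weight} \(W_m\) and a \emph{capital} \(T_m\), with \(W_m(\square)\coloneqq2^{-m}\) and \(T_m(\square)\coloneqq1\).
If it is not considered in \(s\), we let \(W_m(sx)\coloneqq0\), and its capital plays no further part.
Otherwise, let \((a,c)\) be its bid.
Its \emph{rank} \(k\) is one more than the number of bidders accepted in \(s\) before its turn.
With \(\beta_k\coloneqq2+\frac1{k+1}\), its \emph{stake}, \emph{exposure} and \emph{gain} are
\[
b\coloneqq\operatorname{sign}(c)|c|^{\beta_k-1},\qquad W_m(s)|b|,\qquad h\coloneqq W_m(s)bc=W_m(s)|c|^{\beta_k}.
\]
Let \(X\) be the total exposure of the bidders accepted before its turn.
Bidder \(m\) is \emph{accepted} if
\begin{equation}\label{eq:accept}
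h\geq\max\Big\{8X,\frac{K}{|s|+1}\Big\},
\end{equation}
and we then let
\[
T_m(sx)\coloneqq T_m(s)\big[1+\tfrac b4(x-a)\big],\qquad
W_m(sx)\coloneqq W_m(s)\big[1-\tfrac b4(x-a-\tfrac c2)\big].
\]
If it is rejected, its weight and capital stay the same.

Since \(W_m(s)\leq2^{-m}(5/4)^{|s|}\), only finitely many bidders are accepted in \(s\).
A gain never exceeds the corresponding exposure.
So \eqref{eq:accept} shows that the gains of successive accepted bidders increase, and that the total exposure up to and including an accepted bidder is at most \(\frac98\) times its own.

Call \(s\) \emph{busy} if some bidder is accepted there.
In that case, let \(g(s)\) be the gain of the last one, and let \(r^*(s)\) be \(\upsi(s)\) if its \(c\) is positive, and \(\lpsi(s)\) if it is negative.
Let \(g(s)\coloneqq0\) if \(s\) is not busy.
Finally, let
\[
V(s)\coloneqq\sum_{m\in\N}W_m(s)+\frac1{16}\sum_{t\sqsubset s}g(t),\qquad
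P\coloneqq\{\omega\colon V(\omega_{1:n})\leq2\text{ for all }n\}.
\]
Observe that \(V\) is a test process.

\begin{proposition}\label{prop:auction}
The following statements hold.
\begin{enumerate}
\item For either order, \(E_r(V(s\,\cdot))\leq V(s)\) if \(s\) is busy and \(r=r^*(s)\), and also if \(s\) is not busy and \(r\in[0,1]\) is arbitrary.
\item For every computable \(\varphi\) there are a computable test supermartingale \(T\) for \(\varphi\) and constants \(C\) and \(\alpha\) such that
\begin{equation}\label{eq:key}
\sum_{i<n}\delta_i^\alpha\leq C\max_{i<n}T(\omega_{1:i})^2\quad\text{for all \(\omega\in P\) and \(n\in\N\)}.
\end{equation}
Here \(\alpha=4\) for the order of arrival, and \(\frac{15}4\leq\alpha<4\) for the order of index.
\item For the order of arrival, \(V\) is lower semicomputable.
\end{enumerate}
\end{proposition}

\begin{proof}
(i).
If \(s\) is not busy, no weight increases.
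If it is, the last accepted bidder has \(b(r^*(s)-a-\frac c2)\geq\frac12bc\), so its expected weight drops by at least \(g(s)/8\).
The other accepted bidders have total exposure at most \(g(s)/8\), so their weights grow by at most \(g(s)/32\) in total.
It remains to note that \(-\frac18+\frac1{32}+\frac1{16}<0\).

(ii).
Let \(m\) represent \(\varphi\), and let \(T\coloneqq T_m\).
By \eqref{eq:represent}, this is a positive test supermartingale for \(\varphi\).
All weights and stakes are real algebraic numbers, so \eqref{eq:accept} is decidable.
For the order of arrival, we compute \(T\) by processing the enumeration until the relevant pairs have appeared.
For the order of index, we only need to run the fixed finite list of total bidders with index at most \(m\).
So \(T\) is computable.

When \(m\) is accepted, \(W_mT\) is multiplied by
\[
1+\tfrac18bc-\tfrac1{16}b^2(x-a)(x-a-\tfrac c2)\geq1,
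\]
because \(bc\geq b^2\), and \(a\) and \(a+\frac c2\) lie in \([0,1]\).
Hence \(W_m\geq2^{-m}/T\).

Let \(\omega\in P\).
Along \(\omega\), all weights are at most \(2\), and \(\sum_ng(\omega_{1:n})\leq32\).
Let \(k\), \(h\) and \((a,c)\) be the rank, gain and bid of \(m\) in \(s=\omega_{1:n}\).
The number \(\gamma_k\coloneqq\frac{2k+1}{k+1}\in[\frac32,2)\) satisfies
\[
\gamma_k(\beta_{k-1}-1)=\beta_{k-1}\quad\text{and}\quad\gamma_k\beta_k=4-\frac1{(k+1)^2}.
\]
We claim that
\begin{equation}\label{eq:paid}
h^{\gamma_k}\leq162\,g(s)+K^2(n+1)^{-3/2}.
\end{equation}
If \(m\) is accepted, this follows from \(h\leq\min\{2,g(s)\}\).
It is also clear if \(h<K/(n+1)\).
In the remaining case \(0<h<8X\), so some bidder was accepted before \(m\).
The latest of these has rank \(k-1\), a weight \(W'\leq2\) and a bid \((a',c')\), and \(h<9W'|c'|^{\beta_{k-1}-1}\).
Therefore \(h^{\gamma_k}\leq81\cdot2\cdot W'|c'|^{\beta_{k-1}}\leq162\,g(s)\), which proves \eqref{eq:paid}.

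Let \(\alpha\coloneqq4\) for the order of arrival.
For the order of index we have \(k\leq m\), and we let \(\alpha\coloneqq4-(m+1)^{-2}\).
In both cases
\[
h^{\gamma_k}=W_m(s)^{\gamma_k}|c|^{\gamma_k\beta_k}\geq\tfrac14W_m(s)^2|c|^\alpha\geq4^{-m-1}\frac{|c|^\alpha}{T(s)^2}.
\]
The right-hand side of \eqref{eq:paid} has sum at most \(162\cdot32+3K^2\) along \(\omega\), and \(\delta_n^\alpha\leq8(|c|^\alpha+2^{-n})\) by \eqref{eq:represent}.
Since \(T(\square)=1\), inequality \eqref{eq:key} follows.

(iii).
As the enumeration proceeds, we approximate \(W_m(sx)\) by \(0\) until \((m,s)\) appears, and \(g(t)\) by the largest gain accepted in \(t\) so far.
These approximations increase to the correct values.
\end{proof}

\section{Fourth powers of the shortfalls are summable}\label{sec:four}
We can now prove our first main result.

\begin{theorem}[Fourth powers]\label{thm:four}
Consider any computable forecasting system \(\psi\) and any set \(\A\) of allowable test processes.
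There is a path \(\omega\) that is \(\A\)-random for \(\psi\), and such that
\[
\sum_{n=0}^\infty\delta\big(\psi(\omega_{1:n}),\varphi(\omega_{1:n})\big)^4<\infty
\]
for every computable forecasting system \(\varphi\) for which \(\omega\) is Schnorr random.
\end{theorem}

\noindent
In particular, the forecasts of any such \(\varphi\) cover those of \(\psi\) in the limit, and miss them by \(\epsilon\) or more only \(O(\epsilon^{-4})\) times.

On \(P\), a divergent sum makes a computable test supermartingale unbounded, but perhaps too slowly to refute Schnorr randomness.
Nies, Stephan and Terwijn \cite{NST} observed that such slow growth can only occur on paths of high Turing degree.
We avoid it by drawing the path from a computationally weak measure.
For this we use the hyperimmune-free basis theorem of Jockusch and Soare \cite{JS}: \emph{every non-empty effectively closed subset of Cantor space has an element \(Z\) such that every \(Z\)-computable map from \(\N\) to \(\N\) is bounded above by a recursive one.}

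\begin{proof}[Proof of Theorem~\ref{thm:four}]
Run the auction in the order of arrival, with \(K=1\).
For \(Z\subseteq\sits\), let \(\mu^Z\) be the measure of the precise system that forecasts \(\upsi(s)\) if \(s\in Z\), and \(\lpsi(s)\) otherwise.
Consider the class
\[
\mathcal{Z}\coloneqq\{Z\subseteq\sits\colon\mu^Z(P)\geq\tfrac12\}.
\]
It is non-empty by Proposition~\ref{prop:auction}(i) and Ville's inequality.
By Proposition~\ref{prop:auction}(iii), \(P\) is the intersection of a recursive decreasing sequence of clopen sets \(P_i\).
So \(Z\notin\mathcal{Z}\) if and only if \(\mu^Z(P_i)<\frac12\) for some \(i\), which shows that \(\mathcal{Z}\) is effectively closed.
Take \(Z\in\mathcal{Z}\) as in the basis theorem, and let \(\mu\coloneqq\mu^Z\).

We claim that any computable test process \(T\) is computably unbounded on \(\mu\)-almost every path in the set \(U\) where it is unbounded.
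Take any rational \(0<\eta<\mu(U)\).
Given \(k\), we can use \(Z\) to search for an \(N\) such that \(\mu(\max_{n\leq N}T(\omega_{1:n})>k)>\eta\).
Hence there is a recursive increasing \(f\) such that all the events
\[
U_k\coloneqq\Big\{\omega\colon\max_{n\leq f(k)}T(\omega_{1:n})>k\Big\}
\]
have measure greater than \(\eta\).
Then \(\mu(\limsup_kU_k)\geq\eta\).
On any path in \(\limsup_kU_k\), we have \(T(\omega_{1:n})\geq\min\{k\colon f(k)\geq n\}\) for infinitely many \(n\), so \(T\) is computably unbounded there.
Letting \(\eta\) increase to \(\mu(U)\) proves the claim.

Since \(\mu(P)>0\), there is some \(\omega\in P\) that is \(\A\)-random for \(\psi\), and on which every unbounded computable test process is computably unbounded.
If \(\omega\) is Schnorr random for a computable \(\varphi\), then the \(T\) in \eqref{eq:key} is bounded on \(\omega\), and so \(\sum_n\delta_n^4<\infty\).
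\end{proof}

\section{Interval forecasts that need not be computable}\label{sec:all}
The interval in \cite[Theorem~37]{CB} is arbitrary.
We now deal with this general case, and at the same time improve the exponent for computable randomness.

\begin{theorem}[Arbitrary interval forecasts]\label{thm:all}
Consider any interval forecast \(I=[p,q]\) with \(p<q\), and any set \(\A\) of allowable test processes.
There is a path \(\omega\) that is \(\A\)-random for \(I\), and such that for every computable forecasting system \(\varphi\) there is an \(\alpha<4\) with the following properties:
\begin{enumerate}
\item if \(\omega\) is computably random for \(\varphi\), then \(\sum_n\delta_n^\alpha<\infty\);
\item if \(\omega\) is Schnorr random for \(\varphi\), then \(n\mapsto\sum_{i<n}\delta_i^\alpha\) is not computably unbounded.
\end{enumerate}
\end{theorem}

\noindent
Under condition \eqref{eq:old}, the \(\delta_n\) are bounded away from zero, so the sums in (ii) grow linearly.
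The theorem of De Cooman and De Bock is therefore a special case; for \(p=q\), no system satisfies \eqref{eq:old}.

The idea is that the second threshold in \eqref{eq:accept} makes busy situations rare.
We use the other situations to write the digits of \(p\) and \(q\) into the path, from where a computable system \(\psi\) can read them.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Fix a rational \(z\in(p,q)\), let \(\xi\coloneqq\min\{z-p,q-z\}\), and take \(K\geq128/\xi\).
Let the bits \(Z_0,Z_1,\dots\) interleave binary expansions of \(p\) and \(q\).
The first \(2j\) bits determine the truncations \(p_j\) and \(q_j\) after \(j\) digits.
Take an even \(k_0\) with \(2^{1-k_0}\leq\xi^2/4\), and so large that \(p_j+2^{-j}\leq q_j\) for \(j=k_0/2\).

Let \emph{block} \(k\geq0\) consist of the \(2^k\) times \(n\) with \(2^k\leq n+1<2^{k+1}\); its outcomes are the corresponding \(\omega_{n+1}\).
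We \emph{decode} bit \(i\) as its true value \(Z_i\) if \(i<k_0\).
For \(i\geq k_0\), we decode it as \(1\) if the average outcome in block \(i\) exceeds \(z\), and as \(0\) otherwise.
If \(|s|\) lies in block \(k\), let \(j\coloneqq\lfloor\max\{k,k_0\}/2\rfloor\) and
\[
\psi(s)\coloneqq[\hat p_j+2^{-j},\hat q_j],
\]
where \(\hat p_j\) and \(\hat q_j\) are the truncations obtained from the bits decoded from \(s\).
This interval is non-empty by the choice of \(k_0\), and \(\psi\) is computable.
If the decoded bits are correct, then \(\psi(s)\subseteq I\), and the endpoints of \(\psi(s)\) are within \(2^{-j}\leq2(|s|+1)^{-1/2}\) of those of \(I\).

Run the auction for \(\psi\) and \(K\) in the order of index.
Let \(r(s)\coloneqq r^*(s)\) if \(s\) is busy and \(\psi(s)\subseteq I\).
Otherwise, with \(|s|\) in block \(k\), let \(r(s)\coloneqq q\) if \(Z_k=1\), and \(r(s)\coloneqq p\) if \(Z_k=0\).
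Then \(r\subseteq I\).
Let \(\tilde V\) be the process \(V\), stopped in the first situation where \(\psi(s)\not\subseteq I\).
It is a test supermartingale for \(r\), so \(\mu_r(\sup\tilde V\leq2)\geq\frac12\).
By Chebyshev's inequality, the average of the martingale differences \(\omega_{n+1}-r(\omega_{1:n})\) over block \(k\) is at least \(\xi/2\) in absolute value with probability at most \(2^{-k}\xi^{-2}\).
These bounds sum to at most \(\frac14\) over \(k\geq k_0\).
So there is an \(\omega\), \(\A\)-random for \(I\), on which \(\tilde V\leq2\) and all these averages for \(k\geq k_0\) are less than \(\xi/2\) in absolute value.

We show by induction that all bits are decoded correctly on \(\omega\).
Suppose this holds for the bits before \(k\geq k_0\).
Then \(V\) is not stopped before the end of block \(k\), so the values of \(g\) in that block sum to at most \(32\).
Each busy time in the block contributes at least \(K2^{-k-1}\), so the fraction of busy times is at most \(64/K\leq\xi/2\).
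The average outcome in the block is therefore at distance less than \(\xi\) from \(q\) if \(Z_k=1\), and from \(p\) if \(Z_k=0\).
So bit \(k\) is decoded correctly too.

It follows that \(V\) is never stopped on \(\omega\), so \(\omega\in P\).
It also follows that the shortfalls relative to \(I\) exceed those relative to \(\psi\) by at most \(2(n+1)^{-1/2}\).
The exponent \(\alpha\) in Proposition~\ref{prop:auction}(ii) exceeds \(2\), so \eqref{eq:key} also holds on \(\omega\) for the shortfalls relative to \(I\), with a larger \(C\).
This proves (i).
For (ii), suppose that the sums are at least \(\tau(n)\) for infinitely many \(n\), with \(\tau\) computable, non-decreasing and unbounded.
For each such \(n\), some \(i<n\) has \(T(\omega_{1:i})\geq\sqrt{\tau(n)/C}\geq\sqrt{\tau(i)/C}\).
Infinitely many different \(i\) arise in this way, so \(T\) is computably unbounded on \(\omega\).
\end{proof}

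One might hope to get a finite sum in (ii) as well.
This is impossible in general: Theorem~\ref{thm:four} fails without its computability assumption on \(\psi\), for every exponent.
We use Martin's theorem \cite{Martin}: \emph{if the Turing jump of \(\omega\) computes \(\emptyset''\), then \(\omega\) computes a map that eventually exceeds every recursive map.}

\begin{proposition}\label{prop:high}
Let \(I=[p,q]\) with \(p<q\), where \(q\) computes \(\emptyset''\).
There is a set \(\A\) of allowable test processes such that every path that is \(\A\)-random for \(I\) is Schnorr random for some computable \(\varphi\) with \(\limsup_n\delta_n>0\).
\end{proposition}

\begin{proof}
Enumerate effectively all pairs \((r_i,b_i)\) of a rational \(r_i\in(0,1)\) and a partial recursive \(b_i\colon\sits\to\Q\cap[0,\frac12]\).
Let \(T_i\) be generated by the multipliers \(1+b_i(s)(x-r_i)\), taken to be \(0\) where \(b_i\) is undefined.
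The \(T_i\) are uniformly lower semicomputable, and \(T_i(s)\leq(3/2)^{|s|}\).
A constant multiple of \(\sum_{i\colon r_i>q}2^{-i}T_i\) is a test supermartingale for \(I\).
Let \(\A\) consist of this process and the positive computable test processes, and let \(\omega\) be \(\A\)-random for \(I\).
Then there is an integer \(B\) such that \(2^{-i}T_i\leq B\) on \(\omega\) whenever \(r_i>q\).

If \(\omega\) is Schnorr random for \([0,r]\) for some rational \(r\in(0,q)\), we are done.
Otherwise, Lemma~\ref{lem:normal} gives for each such \(r\) an \(i\) with \(r_i=r\) and \(T_i\) unbounded on \(\omega\).
Hence
\[
q=\sup\{r_i\colon2^{-i}T_i(\omega_{1:n})>B\text{ for some }n\}.
\]
This set is recursively enumerable in \(\omega\), so the jump of \(\omega\) computes \(q\).
Thus \(\omega\) computes a map \(F\) as in Martin's theorem.

Let \(t_0\coloneqq0\).
Let \(t_k\) be the least \(n>\max\{t_{k-1},F(k)\}\) such that the computations of \(F(1),\dots,F(k)\) halt within \(n\) steps and consult only \(\omega_{1:n}\).
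Whether \(n\) is one of \(t_1,t_2,\dots\) is decided from \(\omega_{1:n}\) by an algorithm that halts on every situation.
Let \(\varphi(s)\coloneqq\{\frac12\}\) if this algorithm accepts \(s\), and \(\varphi(s)\coloneqq[0,1]\) otherwise.
Then \(\varphi\) is computable, and \(\delta_{t_k}\geq(q-p)/2\) for all \(k\in\N\).

Any test supermartingale for \(\varphi\) is at most \(2^k\) in \(\omega_{1:n}\) for \(n\leq t_{k+1}\).
If \(\tau\) is computable, non-decreasing and unbounded, there is a recursive \(f\) with \(\tau(f(k))>2^k\), and \(t_k\geq f(k)\) for all large \(k\).
So the supermartingale eventually stays below \(\tau\), and \(\omega\) is Schnorr random for \(\varphi\).
\end{proof}

\section{The exponent four cannot be lowered}\label{sec:optimal}
The fourth powers above might look like an artefact of the auction.
They are not, as the next result applies to \emph{every} random path.

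\begin{theorem}[Some imprecision can always be explained away]\label{thm:optimal}
Consider any computable interval forecast \(I=[p,q]\) with \(p<q\), any \(0<\alpha<4\), and any path \(\omega\) that is computably random for \(I\).
There is a computable forecasting system \(\varphi\subseteq I\) for which \(\omega\) is computably random, and such that \(\sum_n\delta_n^\alpha=\infty\).
\end{theorem}

\noindent
So the exponent in Theorem~\ref{thm:four} is the best possible, and the \(\alpha\) in Theorem~\ref{thm:all}(i) cannot be chosen independently of \(\varphi\).
For \(I=[0,1]\), the theorem applies to all paths.

Here is the idea.
Suppose we can select \(L\) outcomes that look as if they were drawn with probability \(p\), up to about \(L^\rho\) exceptions.
At these times we lower the \emph{upper} endpoint by \(d=L^{-1/\alpha}\), which adds \(1\) to \(\sum_n\delta_n^\alpha\).
A strategy that refutes the new forecasts must locate \(N\) of these outcomes that look as if they were drawn with probability \(q\), up to about \(Nd\) exceptions.
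Since \(N\lesssim L^\rho\), we have \(Nd\lesssim N^{1-1/(\alpha\rho)}\).
We are back where we started, with the endpoints swapped and \(\rho\) replaced by \(1-1/(\alpha\rho)\).
This map has no fixed point when \(\alpha<4\), so the refutations cannot go on forever.

\subsection{Pure families}
Since \(\delta_n\leq1\), we may take \(\alpha\in(2,4)\) rational.
For the rest of this section, we fix \(I\), \(\alpha\) and \(\omega\) as in the theorem, and assume towards a contradiction that
\begin{equation}\label{eq:hyp}
\text{\(\omega\) is not computably random for any computable \(\varphi\subseteq I\) with \(\textstyle\sum_n\delta_n^\alpha=\infty\).}
\end{equation}
Let \(u^+(x)\coloneqq q-x\) and \(u^-(x)\coloneqq x-p\).
For an expression \(F\) built from processes and \(u^\pm\), we write \(\Sigma_n[F]\) for the sum of its values over \(0\leq i<n\), with the processes evaluated in \(\omega_{1:i}\) and \(u^\pm\) in \(\omega_{i+1}\).

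\begin{lemma}\label{lem:noise}
Let \((v_j)_{j\in\N}\) be a uniformly computable sequence of processes with values in \([0,\frac12]\), and let \(u\) be \(u^+\) or \(u^-\).
There is a \(C\) such that \(\Sigma_n[v_ju+v_j^2u^2]\geq-Cj\) for all \(j\) and \(n\).
\end{lemma}

\begin{proof}
The multipliers \(1-v_ju\) generate test supermartingales \(M_j\) for \(I\), with \(M_j(s)\leq(3/2)^{|s|}\).
So \(\sum_j2^{-j}M_j\) is a computable test supermartingale for \(I\), and is bounded on \(\omega\).
Now use \(\ln(1-y)\geq-y-y^2\) for \(|y|\leq\frac12\).
\end{proof}

\begin{definition}[Pure family]
Let \(\rho>0\), and let \(u\) be \(u^+\) or \(u^-\).
A \emph{\(\rho\)-pure family for \(u\)} consists of a rational \(\lambda>0\) and a uniformly recursive sequence of selection processes \(S_j\colon\sits\to\{0,1\}\), \(j\in\N\), such that, with \(L_j\coloneqq2^{\lambda j}\):
\begin{enumerate}[label=\upshape P\arabic*.]
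\item \(S_j(s)=0\) whenever \(|s|<j\);
\item each \(S_j\) selects at most \(\lceil L_j\rceil\) situations on \(\omega\), with equality for infinitely many \(j\);
\item \(\sup_n\Sigma_n[S_ju]\leq L_j^\rho\) for all large \(j\).
\end{enumerate}
\end{definition}

Let \(\nu\coloneqq0\) if \(I=[0,1]\), and \(\nu\coloneqq\frac12\) otherwise.

\begin{lemma}\label{lem:step}
Assume \eqref{eq:hyp}, and let \(\rho>\nu\).
If there is a \(\rho\)-pure family for \(u^-\), then \(\rho\geq\kappa(q)/\alpha\), and there is a \(\rho'\)-pure family for \(u^+\) for every positive \(\rho'>1-1/(\alpha\rho)\).
The same holds with \(u^-\) and \(u^+\) interchanged and \(q\) replaced by \(p\).
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let \(\mathcal{R}\) be the set of \(\rho>\nu\) such that both \(u^+\) and \(u^-\) have \(\rho\)-pure families.
Selecting the situations with \(j\leq|s|<j+2^j\) shows that \(1\in\mathcal{R}\).
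By Lemma~\ref{lem:step},
\[
\rho_*\coloneqq\inf\mathcal{R}\geq\max\{\kappa(p),\kappa(q)\}/\alpha>\nu,
\]
and \(\rho_*\leq\max\{\nu,1-1/(\alpha\rho)\}\) for all \(\rho\in\mathcal{R}\).
Letting \(\rho\) tend to \(\rho_*\) gives \(\rho_*\leq1-1/(\alpha\rho_*)\).
Hence \(1\leq\alpha\rho_*(1-\rho_*)\leq\alpha/4\), a contradiction.
\end{proof}

\subsection{From one pure family to the next}
\begin{proof}[Proof of Lemma~\ref{lem:step}]
By the symmetry between \(0\) and \(1\), it suffices to prove the first statement.
Let \(\lambda\) and \((S_j)\) be a \(\rho\)-pure family for \(u^-\), and write \(u\coloneqq u^+\).
Fix any rational \(0<\epsilon<\min\{1,\lambda/(9\alpha)\}\), and let \(Q_j\coloneqq2^{\epsilon j}\).
For large \(j\), a factor \(O(j)\) can be absorbed into a factor \(Q_j\).

\emph{Step 1: a narrower forecasting system.}
Fix a rational \(0<c\leq(q-p)/2\).
Let \(d_j\coloneqq cL_j^{-1/\alpha}\) for \(j\in\N\), and \(d_0\coloneqq0\).
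Let \(j(s)\) be the least \(j\) with \(S_j(s)=1\), or \(0\) if there is none; this map is recursive by P1.
Consider the computable system \(\varphi(s)\coloneqq[p,q-d_{j(s)}]\).
By P1 and P2, \(\sum_{n\geq j}\delta_n^\alpha\geq c^\alpha\) for infinitely many \(j\), so \(\sum_n\delta_n^\alpha=\infty\).
By \eqref{eq:hyp}, Lemma~\ref{lem:normal} applies, and yields stakes \(b\).
For \(j\geq0\), let \(b_j(s)\coloneqq b(s)\) if \(j(s)=j\), and \(b_j(s)\coloneqq0\) otherwise.
Let
\[
G_j(n)\coloneqq\Sigma_n[\ln(1+b_j(d_j-u))],\qquad\Delta_j(n)\coloneqq\Sigma_n[b_jd_j].
\]
Then \(\sum_{j\geq0}G_j(n)\) is unbounded above in \(n\).

\emph{Step 2: good pairs.}
Call \((j,n)\), with \(j\geq1\), \emph{good} if \(\Delta_j(n)\geq1/Q_j\) and \(G_j(n)\geq-j\).
We claim that there are good pairs with arbitrarily large \(j\).

Let \(M_j\) be generated by the multipliers \(1-b_ju\).
For \(j\geq1\), let \(\eta_j\coloneqq1/Q_j\) and \(M_j'\coloneqq\eta_j+(1-\eta_j)M_j\).
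In the product \(M_0\prod_{j\geq1}M'_j\), only the factors with \(j\leq|s|\) can differ from \(1\) in \(s\), and at most one factor changes at each step.
The product is therefore a computable test supermartingale for \(I\), and is bounded on \(\omega\).
Since \(1+b_j(d_j-u)\leq(1-b_ju)(1+2b_jd_j)\), we have \(e^{G_j(n)}\leq M_j(\omega_{1:n})e^{2\Delta_j(n)}\).
If \((j,n)\) is not good, then \(\Delta_j(n)<\eta_j\) or \(e^{G_j(n)}<e^{-j}\leq\eta_j\).
In either case
\[
e^{G_j(n)}\leq M_j'(\omega_{1:n})\,\frac{e^{2\eta_j}}{1-\eta_j}.
\]
The fractions on the right have a finite product.
Moreover, \(e^{G_0}=M_0\), and by P2 each single ratio \(e^{G_j}/M'_j\) is bounded on \(\omega\).
If the claim were false, \(\sum_jG_j(n)\) would thus be bounded above, contradicting Step~1.

\emph{Step 3: estimates for good pairs.}
From now on \((j,n)\) is a good pair with \(j\) large, and we write \(\Sigma,\Delta,Q,d,L\) for \(\Sigma_n,\Delta_j(n),Q_j,d_j,L_j\).
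From \(\ln(1+y)\leq y-y^2/4\) for \(|y|\leq\frac12\), and \((d-u)^2\geq u^2/2-d^2\), we get
\[
\Sigma[b_ju]+\tfrac18\Sigma[b_j^2u^2]\leq2\Delta-G_j(n)\leq2\Delta+j.
\]
Lemma~\ref{lem:noise}, applied to \(b_j/16\), gives \(\Sigma[b_ju]+\frac1{16}\Sigma[b_j^2u^2]\geq-O(j)\).
Hence \(\Sigma[b_j^2u^2]=O(\Delta+j)\).
For any fixed uniformly computable sequence with \(0\leq v_j\leq b_j\), the same lemma applied to \(b_j-v_j\) gives
\[
\Sigma[v_ju]\leq\Sigma[b_ju]+\Sigma[b_j^2u^2]+O(j)\leq O(\Delta+j).
\]
Since \(Q\Delta\geq1\), we conclude that
\begin{equation}\label{eq:good}
\Sigma[b_j^2u^2]\leq Q^2\Delta\quad\text{and}\quad\Sigma[v_ju]\leq Q^2\Delta.
\end{equation}
How large \(j\) must be depends on the sequence \((v_j)\), but we will use only two such sequences.

\emph{Step 4: stakes of comparable size.}
Take \(H\in\N\) with \((H-1)\epsilon>\lambda\).
The situations with \(b_j\leq Q^{-H}\) contribute at most \(\lceil L\rceil Q^{-H}\leq\Delta/2\) to \(\Delta\).
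So for some \(\ell\in\{1,\dots,H\}\), those with \(Q^{-\ell}<b_j\leq Q^{1-\ell}\) contribute at least \(\Delta/(2H)\).
Fix an \(\ell\) that works for good pairs with arbitrarily large \(j\), and consider only these pairs.
Let \(R_j\) select the situations with \(Q_j^{-\ell}<b_j\leq Q_j^{1-\ell}\).
The \(R_j\) are uniformly recursive, and \(R_j\leq S_j\).
With \(\theta\coloneqq Q^{-\ell}\) and \(N\coloneqq\Sigma[R_j]\), we have
\[
\Delta\leq Q^2N\theta d\quad\text{and}\quad Nd\geq Q^{-2}.
\]
For any fixed uniformly recursive sequence of selection processes \(S'_j\leq R_j\), taking \(v_j=Q_j^{-\ell}S'_j\) in \eqref{eq:good} gives
\begin{equation}\label{eq:pure}
\Sigma[S_j'u]\leq Q^4Nd.
\end{equation}

We now bound \(N\) from both sides.
By \eqref{eq:good},
\[
\theta^2\Sigma[R_ju^2]\leq Q^2\Delta\leq Q^3\Delta^2\leq Q^7N^2\theta^2d^2.
\]
If \(q<1\), then \(u^2\geq\min\{q,1-q\}^2>0\), and so \(N\geq Q^{-8}d^{-2}\).
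If \(q=1\), we still have \(N\geq Q^{-2}d^{-1}\).
On the other hand, \(u^++u^-=q-p\), so
\[
(q-p)N=\Sigma[R_ju^+]+\Sigma[S_ju^-]-\Sigma[(S_j-R_j)u^-].
\]
The first term is at most \(Q^4dN\leq(q-p)N/2\), by \eqref{eq:pure} with \(S'_j=R_j\).
The second is at most \(L^\rho\), by P3.
Finally, \(\Sigma[(S_j-R_j)u^-]\geq-O(jL^\nu)\).
Indeed, \(u^-\geq0\) if \(I=[0,1]\), and otherwise we apply Lemma~\ref{lem:noise} to \((S_j-R_j)/(2\sqrt{L_j})\) and use P2.
Since \(\rho>\nu\), we find altogether that
\begin{equation}\label{eq:size}
Q^{-8}L^{\kappa(q)/\alpha}\leq N\leq QL^\rho.
\end{equation}
So \(\kappa(q)\lambda/\alpha\leq\rho\lambda+9\epsilon\).
As \(\epsilon\) can be arbitrarily small, \(\rho\geq\kappa(q)/\alpha\).

\emph{Step 5: the new family.}
By \eqref{eq:size}, there is an integer multiple \(\lambda'\) of \(\epsilon\) such that \(L'_j\coloneqq2^{\lambda'j}\) satisfies \(L'_j\leq N<QL'_j\) for pairs with arbitrarily large \(j\).
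Moreover,
\[
0<\lambda/\alpha-9\epsilon\leq\lambda'\leq\rho\lambda+\epsilon.
\]
Let \(B_j\coloneqq Q_j^5L'_jd_j\).
Let \(S'_j\) select the same situations as \(R_j\), until it stops for good for one of two reasons.
The first is that it has selected \(\lceil L_j'\rceil\) situations.
For the second, let \(y\) be the sum of \(u\) over the outcomes selected so far.
In each situation we effectively verify one of the statements \(y>B_j\) and \(y<B_j+1\), and stop if we verified the former.

The \(S'_j\) are uniformly recursive and satisfy P1.
For our pairs \((j,n)\), inequality \eqref{eq:pure} gives \(\Sigma_n[S'_ju]<B_j\).
So \(S'_j\) has not stopped for the second reason by time \(n\), and since \(N\geq\lceil L'_j\rceil\), it makes all \(\lceil L'_j\rceil\) selections.
This proves P2.
Finally, \(y\) never exceeds \(B_j+2\), and \(B_j\leq(L'_j)^{\zeta}\) with
\[
\zeta\coloneqq1-\frac{\lambda/\alpha-5\epsilon}{\rho\lambda+\epsilon}.
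\]
If \(\epsilon\) was chosen small enough, then \(\zeta<\rho'\).
As \(\rho'>0\), P3 then holds with exponent \(\rho'\).
\end{proof}

\section{An exact criterion for {\ML} randomness}\label{sec:ml}
The proof of Theorem~\ref{thm:optimal} builds each forecasting system from the strategy that refuted the previous one.
This needs the strategies to be computable, and for lower semicomputable ones the picture changes.
For \(I=[p,q]\), let
\[
e(I,J)\coloneqq\delta^-(I,J)^{\kappa(p)}+\delta^+(I,J)^{\kappa(q)},\qquad e_n\coloneqq e(I,\varphi(\omega_{1:n})).
\]
If \(0<p<q<1\), then \(\sum_ne_n<\infty\) just means that \(\sum_n\delta_n^2<\infty\).

\begin{theorem}[Exact criterion]\label{thm:ml}
Consider any interval forecast \(I=[p,q]\) with \(p<q\), and any set \(\A\) of allowable test processes.
There is a path \(\omega\) that is \(\A\)-random for \(I\), and such that for every computable forecasting system \(\varphi\) the following statements are equivalent:
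\begin{enumerate}
\item \(\omega\) is {\ML} random for \(\varphi\);
\item \(\omega\) is weakly {\ML} random for \(\varphi\);
\item \(\sum_ne_n<\infty\).
\end{enumerate}
If \(I\) is computable, then \textup{(iii)} implies \textup{(i)} for every path that is {\ML} random for \(I\).
\end{theorem}

\noindent
The last statement shows that this path admits only those computable systems that the criterion makes unavoidable.
It follows at once from the next lemma, which adapts the square root technique of Vovk \cite{V87,V09}.

\begin{lemma}\label{lem:transfer}
Let \(I=[p,q]\) with \(p<q\), and let \(T\) be a test supermartingale for a forecasting system \(\varphi\).
There are countably many test supermartingales for \(I\) such that, on any path where \(T\) is unbounded and \(\sum_ne_n<\infty\), one of them is unbounded.
They are lower semicomputable if \(T\) is, provided that \(I\) and \(\varphi\) are computable.
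\end{lemma}

\begin{proof}
For a large enough integer \(C\), depending only on \(I\), we claim that
\begin{equation}\label{eq:root}
F(s)E_r\big(\sqrt{T(s\,\cdot)}\big)\leq\sqrt{T(s)}\quad\text{for all \(r\in I\), where }F(s)\coloneqq[1-Ce(I,\varphi(s))]^+.
\end{equation}
For \(r\in\varphi(s)\), this follows from Jensen's inequality.
By symmetry, it remains to consider \(r>\pi\coloneqq\uphi(s)\), and we may assume that \(F(s)>0\).
For large \(C\), this forces \(d\coloneqq q-\pi\leq q/2\).
By the Cauchy--Schwarz inequality,
\[
E_r\big(\sqrt{T(s\,\cdot)}\big)\leq\sqrt{1+\chi}\,\sqrt{E_\pi(T(s\,\cdot))},
\qquad\chi\coloneqq\frac{(r-\pi)^2}{\pi(1-\pi)}\leq\frac{2d^2}{q(1-q+d)}.
\]
For large \(C\) we have \(\chi\leq Cd^{\kappa(q)}\), so \(F(s)\sqrt{1+\chi}\leq1\), and \eqref{eq:root} follows.

For each \(t\neq\square\), choose an integer \(B>T(t)\).
Let \(T^t(s)\coloneqq\sqrt{T(s)/B}\prod_{t\sqsubseteq s'\sqsubset s}F(s')\) if \(t\sqsubseteq s\), and \(T^t(s)\coloneqq1\) otherwise.
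By \eqref{eq:root}, this is a test supermartingale for \(I\), and it is lower semicomputable under the stated conditions.
If \(\sum_ne_n<\infty\) on a path, then the product stays bounded away from zero on that path for any long enough prefix \(t\).
\end{proof}

To construct the path, we give each time to a single bettor, so that no bet is ever overruled.
This requires a schedule that involves all computable systems, and such a schedule is not computable.
We therefore write the missing information into the path.
A lower semicomputable strategy can afford to trust what it reads there, since it may give up its capital when it is misled into a computation that doesn't halt.

\begin{proof}[Proof of Theorem~\ref{thm:ml}]
Number all pairs of a program and a side, upper or lower, by \(m\in\N\).
Call \(m\) \emph{valid} if its program computes a forecasting system \(\varphi_m\).
Let the bits \(Z_{3i-2}\) and \(Z_{3i-1}\) be the \(i\)-th binary digits of \(p\) and \(q\), and let \(Z_{3i}=1\) if and only if \(i\) is valid.

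\emph{The schedule.}
In each situation we \emph{serve} one player \(m\geq0\).
Player \(0\) is a messenger.
It spends its first turn on \(Z_1\), its next two turns on \(Z_2\), its next three on \(Z_3\), and so on.
Let \(j=j(s)\) be the largest number such that it has finished with the first \(3j\) bits before \(s\).

Each player has a \emph{demand} \(f_m(s)\in[0,1]\), and \(f_0\coloneqq1\).
For a valid \(m\leq j\) with the upper side, we use its program to get a rational \(a\) with \(\uphi_m(s)\leq a\leq\min\{1,\uphi_m(s)+2^{-j}\}\).
With \(q_j\) the truncation of \(q\) after \(j\) digits, we let \(d\coloneqq(q_j-a)^+\) and \(f_m(s)\coloneqq d^{\kappa(q)}\).
Then
\begin{equation}\label{eq:demand}
\delta^+(I,\varphi_m(s))-2^{1-j}\leq d\leq\delta^+(I,\varphi_m(s)).
\end{equation}
The lower side is treated symmetrically, and all other players have demand \(0\).
Let \(G_m(s)\) be the sum of the demands of \(m\) in the situations \(t\sqsubset s\) where it was served.
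In \(s\) we serve the least \(m\) that maximises \(2^{-m}f_m(s)/(1+G_m(s))^2\); its demand is positive.
Let \(r(s)\coloneqq q\) if this player has the upper side, or is the messenger working on a bit equal to \(1\).
Let \(r(s)\coloneqq p\) otherwise.

For \(0\leq f\leq1\) and \(G\geq0\),
\[
\frac{f}{(1+G)^2}\leq2\Big(\frac1{1+G}-\frac1{1+G+f}\Big).
\]
Along any path, the maxima therefore sum to at most \(2\sum_{m\geq0}2^{-m}=4\), and so
\begin{equation}\label{eq:fair}
\sum_n\frac{f_m(\omega_{1:n})}{(1+G_m(\omega_{1:n}))^2}\leq2^{m+2}\quad\text{for all \(m\geq0\)}.
\end{equation}
For \(m=0\), this gives \((1+G_0(\omega_{1:n}))^2\geq(n+1)/4\).
Hence \(j(\omega_{1:n})\) grows at least like a positive multiple of \(n^{1/4}\), and \(\sum_n2^{-j(\omega_{1:n})}<\infty\).
By \eqref{eq:demand} and \eqref{eq:fair}, if \(\sum_ne_n=\infty\) for a computable \(\varphi\), then \(G_m\to\infty\) along the path for some valid \(m\) with \(\varphi_m=\varphi\).

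\emph{The bets.}
Let \(m\) be valid, say with the upper side.
Let \(D_m(s)(x)\coloneqq1+\frac14d^{\kappa(q)-1}(x-a)\) when \(m\) is served in \(s\), and \(D_m(s)\coloneqq1\) otherwise.
When \(m\) is served, we have \(r(s)=q\geq a+d\), and
\[
E_q(1/D_m(s))\leq1-f_m(s)/8.
\]
For \(q<1\), this follows from \(1/(1+y)\leq1-y+2y^2\) for \(|y|\leq\frac14\).
For \(q=1\), it follows from \(1/(1+d/4)\leq1-d/8\).
So the product of the factors \(D_m^{-1}(1-f_m/8)^{-1}\), taken over the situations where \(m\) is served, is a non-negative \(\mu_r\)-supermartingale, and is almost surely bounded.
Hence the process generated by \(D_m\) almost surely tends to infinity on the event that \(G_m\to\infty\).

\emph{The path.}
Fix a rational \(z\in(p,q)\).
Decode bit \(k\) as \(1\) if the average outcome in the \(k\) turns spent on it exceeds \(z\), and as \(0\) otherwise.
By Hoeffding's inequality, the error probability decreases exponentially in \(k\), so almost surely there are only finitely many errors.
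Choose an \(\omega\) that is \(\A\)-random for \(I\) and has all the almost sure properties just established.
We also require that the countably many supermartingales of Lemma~\ref{lem:transfer}, for all computable \(\varphi\) and lower semicomputable \(T\), are bounded on \(\omega\).
Then (iii) implies (i), and (i) always implies (ii).

Suppose that (iii) fails.
Then for some valid \(m\) with \(\varphi_m=\varphi\), the process generated by \(D_m\) is unbounded on \(\omega\).
Consider the algorithm that, given \(s\), simulates the schedule along \(s\) using decoded bits instead of the \(Z_k\).
It has a finite initial segment of the true bits built in, long enough to cover all decoding errors on \(\omega\).
Program outputs of the wrong format are treated as non-halting.
Let \(\hat D(s)\) be the multiplier that this simulation finds for \(m\) in \(s\), and \(\hat D(s)\coloneqq0\) if it does not halt.

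Then \(\hat D\) is lower semicomputable, and by induction it agrees with \(D_m\) along \(\omega\).
Whatever bits are decoded, the price \(a\) is obtained from the correct program for \(\varphi\), and \(0\leq d\leq1\).
So \(\hat D(s)\) is non-negative, and has expectation at most \(1\) under every element of \(\varphi(s)\).
It generates a test supermartingale for \(\varphi\) that is unbounded on \(\omega\), so (ii) fails.
\end{proof}

\section{Conclusion}
For a computable interval forecast with \(0<p<q<1\), we now know the critical exponent for each of the four notions of randomness in \cite{CB}.
It is two for {\ML} and weak {\ML} randomness, as Vovk's criterion would suggest.
It is four for computable and Schnorr randomness, and this remains so when the interval reaches \(0\) or \(1\).
The difference comes from the two endpoints: a computable strategy that exploits one of them reveals when it does so, and a computable forecaster can use those times to give up part of the other.

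Some questions remain.
We have proved the optimality of the exponent four only for computable intervals.
We do not know whether the exponent in Theorem~\ref{thm:four} can be taken slightly below four, depending on \(\varphi\), as it can in Theorem~\ref{thm:all}.
And Theorem~\ref{thm:ml} uses the fixed width of \(I\) to transmit information, so an exact criterion for non-stationary reference systems whose imprecision tends to zero would need a further idea.

\end{document}
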